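\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\mG}{\mathrm{G}}
\newcommand{\mD}{\mathrm{D}}
\newcommand{\mO}{\mathrm{O}}
\newcommand{\mS}{\mathrm{S}}
\newcommand{\mM}{\mathrm{M}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\bi}{\mathrm{bi}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ed}{{\rightarrow}}
\newcommand{\dE}{{\leftarrow}}

\begin{document}
\title{Lie quasi-isomorphisms between multi-directed graph complexes}
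\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graph complexes, $L_\infty$-morphisms, permutahedra, free Lie algebras}

\begin{abstract}
We give a closed formula with rational coefficients for an $L_\infty$-quasi-isomorphism from Kontsevich's graph complex to the oriented graph complex, and more generally to every multi-directed oriented and sourced graph complex. We also prove that the biconnected graphs in each of these complexes span a free Lie algebra. It follows that the biconnected complexes are related by strict quasi-isomorphisms of dg Lie algebras, in both directions.
\end{abstract}

\maketitle

\section{Introduction}

A graph complex is built from formal series of graphs, with a differential that splits vertices. Many graph complexes also have a Lie bracket, which inserts one graph into a vertex of another. It is as dg Lie algebras that they control deformation problems, so a comparison of two graph complexes is most useful when it is explicit and takes the brackets into account.

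We consider the following dg Lie algebras, all in loop orders $b\geq 2$.
\begin{itemize}
\item Kontsevich's graph complex $\GC_n$ \cite{K}.
\item The complex $\mD\GC_n$ of directed graphs, and its subalgebras $\mO\GC_n\subset\mS\GC_n$ of graphs with no directed cycle (oriented graphs) and of graphs with a source (sourced graphs).
\item \v Zivkovi\'c's multi-directed complex $\mO_j\mS_k\mD_\ell\GC_n$ \cite{Z2}. Here each edge is directed in each of $j+k+\ell$ colours. The first $j$ colours have no cycles, and each of the next $k$ has a source.
\item The subalgebra $\mO_j\mS_k\mD_\ell\GC_n^{\bi}$ of biconnected (one-vertex irreducible) graphs.
\end{itemize}

Willwacher proved that $H(\GC_n)\cong H(\mD\GC_n)\cong H(\mO\GC_{n+1})$ as Lie algebras \cite{W1,W2}. \v Zivkovi\'c \cite{Z1}, \cite[Theorem 1.1]{Z2} showed that all complexes $\mO_j\mS_k\mD_\ell\GC_{n+j+k}$ are quasi-isomorphic to $\GC_n$; a refinement by the number of sources is in \cite{AZ}. His main map $h$ is a sum over spanning trees. He works with the dual complexes, so in our conventions it gives a map $\mO\GC_{n+1}\to\GC_n$. This map does not respect brackets. Merkulov asked for a comparison of dg Lie algebras \cite{Me}, and Merkulov, Willwacher and Wolff \cite{MWW} found a zigzag of such quasi-isomorphisms between $\GC_n$ and $\mO\GC_{n+1}$, through an auxiliary complex with two kinds of vertices.

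Our first result replaces the zigzag by one morphism given by a closed formula, and it does so for any number of colours.

\begin{thm}\label{thm:main}
Let $j,k,\ell\geq 0$ and $n\in\Z$.
\begin{enumerate}
\item The sum over all directions in a new colour is a quasi-isomorphism of dg Lie algebras $\mO_j\mS_k\mD_\ell\GC_n\to\mO_j\mS_k\mD_{\ell+1}\GC_n$.
\item Formula \eqref{eq:Psi} defines an $L_\infty$-quasi-isomorphism with rational coefficients
\[
\Psi:\mO_j\mS_k\mD_\ell\GC_n\rightsquigarrow\mO_{j+1}\mS_k\mD_\ell\GC_{n+1}.
\]
\item The inclusion $\mO_{j+1}\mS_k\mD_\ell\GC_{n+1}\hookrightarrow\mO_j\mS_{k+1}\mD_\ell\GC_{n+1}$ is a quasi-isomorphism of dg Lie algebras.
\end{enumerate}
All three preserve the loop order and restrict to quasi-isomorphisms of the biconnected subalgebras.
\end{thm}

\begin{cor}\label{cor:main}
Composing these maps gives an explicit $L_\infty$-quasi-isomorphism $\GC_n\rightsquigarrow\mO_j\mS_k\mD_\ell\GC_{n+j+k}$, and likewise for the biconnected subalgebras.
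\end{cor}

The new part is (2). Parts (1) and (3) follow from \cite{Z2}; we include short proofs because we need their biconnected versions. The linear part of $\Psi$ inverts \v Zivkovi\'c's map on cohomology, up to factors $\pm(2b-2)$ (Remark \ref{rem:h}). It turns any cocycle in $\GC_n$ into an explicit oriented cocycle. The whole of $\Psi$ does the same for Maurer--Cartan elements. For example, it gives a closed rational formula for an element of the kind that Shoikhet constructed by integrals \cite{Sh} (Example \ref{ex:theta}).

One would like to have a strict morphism, with no higher components. Our second result provides it on biconnected graphs, which carry all the cohomology.

\begin{thm}\label{thm:strict}
Let $n\in\Z$, and let $(j,k,\ell)$ and $(j',k',\ell')$ be triples of non-negative integers.
\begin{enumerate}
\item As a graded Lie algebra, $\mO_j\mS_k\mD_\ell\GC_n^{\bi}$ is free, up to completion by loop order. Its inclusion into $\mO_j\mS_k\mD_\ell\GC_n$ is a quasi-isomorphism.
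\item There is a strict quasi-isomorphism of dg Lie algebras, preserving the loop order,
\[
\mO_j\mS_k\mD_\ell\GC^{\bi}_{n+j+k}\longrightarrow\mO_{j'}\mS_{k'}\mD_{\ell'}\GC^{\bi}_{n+j'+k'}.
\]
\end{enumerate}
In particular, there are strict quasi-isomorphisms $\GC_n^{\bi}\to\mO\GC_{n+1}^{\bi}$ and $\mO\GC_{n+1}^{\bi}\to\GC_n^{\bi}$.
\end{thm}

The strict maps are constructed by induction and not by a closed formula. We do not know whether they extend to graphs with cut vertices. Some restriction on the graphs is necessary: if one-loop graphs are included, as in \cite{MWW}, then for even $n$ no strict quasi-isomorphism from the undirected to the oriented complex preserves the loop order (Proposition \ref{prop:no}).

\subsection*{Outline of the paper}

In Section \ref{s:gc} we realize the complexes inside an associative convolution algebra. For parameter $1$ this algebra contains a Maurer--Cartan element $\tau$, the sum of all directed dipoles. Section \ref{s:simpl} reduces questions about cohomology to small complexes attached to a single skeleton graph. This section follows the method of \cite{Z2}.

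In Section \ref{s:qi} we regard a Maurer--Cartan element as a family of chain maps defined on permutahedra. A cellular diagonal of the permutahedra then gives a product $\circledast$ of Maurer--Cartan elements, under which the parameters add. If $m$ denotes the single edge, our morphism is
\[
m+\Psi(x)=\tau\circledast(m+x).
\]
We show that it is a quasi-isomorphism by contracting the edges of the skeleton one at a time.

In Section \ref{s:strict} we filter biconnected graphs by their largest valence. The associated graded Lie algebra embeds into a Lie algebra of rooted graphs, which we prove to be free. Freeness allows us to make $L_\infty$-morphisms strict.

\section{Graph complexes}\label{s:gc}

The ground field $\K$ has characteristic zero. Gradings are cohomological unless stated otherwise, and the Koszul sign rule is used throughout.

\subsection{Graphs and minors}

A graph $G$ is finite, has a non-empty edge set $E=E(G)$ and has no isolated vertices. Tadpoles and multiple edges are allowed. A set of $j+k+\ell$ colours is fixed, and each edge has a direction in each colour. The loop order is $b(G)=\dim H_1(G;\K)$.

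For $U\subset E$, let $G|U$ be the subgraph with edge set $U$. Let $G/U$ be obtained by contracting $U$ and discarding isolated vertices. The \emph{minors} of an ordered partition $B=(B_1|\dots|B_q)$ of $E$ are the graphs
\[
\bigl(G|(B_1\cup\dots\cup B_i)\bigr)/(B_1\cup\dots\cup B_{i-1}),\qquad i=1,\dots,q.
\]

\begin{defi}
A bivalent vertex is \emph{passing} if in each colour it has one incoming and one outgoing half-edge. A \emph{splitting} of $G$ is a decomposition $E=E_1\sqcup E_2$ into non-empty sets such that $G|E_1$ and $G|E_2$ share at most one vertex. A graph is
\begin{itemize}
\item \emph{reduced} if it is connected, has loop order at least $2$, and has no univalent or passing vertices;
\item \emph{admissible} if it is connected, has no directed cycle in the first $j$ colours, and has a source in each of the next $k$ colours;
\item \emph{biconnected} if it has no tadpoles and no splitting.
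\end{itemize}
\end{defi}

\begin{lemma}\label{lem:minors}
If $G$ is connected and all minors of some ordered partition are admissible, then $G$ is admissible. If $E=E_1\sqcup E_2$ is a splitting, then each biconnected minor has all its edges in $E_1$ or all in $E_2$.
\end{lemma}
\begin{proof}
For the first claim it suffices, by induction, to treat two minors $G|U$ and $G/U$. A directed cycle of $G$ either lies in $G|U$ or gives a closed directed walk in $G/U$. A source of $G/U$ is either a source of $G$ or the contracted vertex, and in the second case each source of $G|U$ is a source of $G$. For the second claim, a minor that meets both parts inherits a splitting.
\end{proof}

\subsection{The convolution algebra}

For a vector space $W$, let $\det W$ be its top exterior power, placed in degree $\dim W$. Short exact sequences give isomorphisms of determinants, which are associative and compatible with $3\times3$ diagrams \cite{KM}. Put
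\[
\lambda(G)=(\det H_1(G;\K))^*,\qquad \ori_n(G)=\lambda(G)^{\otimes n}\otimes\det\K^E .
\]
The line $\ori_n(G)$ has degree $|E|-nb(G)$. For connected $G$ it is the usual line of orientations \cite{CV}. The exact sequence $0\to H_1(G|U)\to H_1(G)\to H_1(G/U)\to0$ gives isomorphisms
\[
\lambda(G|U)\otimes\lambda(G/U)\cong\lambda(G),\qquad \ori_n(G|U)\otimes\ori_n(G/U)\cong\ori_n(G),
\]
which we write as products.

A \emph{cochain} $x$ of parameter $n$ assigns to each graph $G$ an element $x(G)\in\ori_n(G)$, compatibly with isomorphisms. Cochains form a graded associative algebra with the product
\[
(x*y)(G)=\sum_{\emptyset\neq U\subsetneq E}x(G|U)\,y(G/U).
\]
We write $[x,y]$ for the graded commutator. If $E=E_1\sqcup E_2$ is a splitting, then $G/E_1=G|E_2$ and $G/E_2=G|E_1$. Hence
\begin{equation}\label{eq:cancel}
\text{the terms $U=E_1$ and $U=E_2$ together contribute $0$ to $[x,y](G)$.}
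\end{equation}
So cochains supported on connected graphs form a Lie algebra. When they are written as series of graphs, its bracket is the usual insertion bracket. By Lemma \ref{lem:minors} and \eqref{eq:cancel}, cochains supported on biconnected graphs form a subalgebra.

\subsection{The complexes}

By a \emph{single edge} we mean a graph with one edge $e$ and two vertices. Let $m$ be the cochain with value $e\in\det\K^{\{e\}}$ on every single edge, and value zero on other graphs. Then $m*m=0$, and the differential is $\delta=[m,-]$.

\begin{defi}
Abbreviate $\mM=\mO_j\mS_k\mD_\ell$. The dg Lie algebra $\mM\GC_n$ consists of the cochains of parameter $n$ supported on reduced admissible graphs. Its subalgebra $\mM\GC_n^{\bi}$ consists of those that are also supported on biconnected graphs.
\end{defi}

The complex $\mM\GC_n$ is dual to the chain complex $\mM\mG_n$ spanned by reduced admissible graphs with an orientation in $\ori_n(G)^*$. Its differential $\partial$ contracts edges other than tadpoles, and results that are not reduced or not admissible are set to zero. This is the complex of \cite[Subsection 3.2]{Z2}. It is finite-dimensional in each loop order and degree.

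We will add one more colour, called \emph{black}. We write $\mD\mM$, $\mS\mM$ or $\mO\mM$ according to whether black is unrestricted, has a source, or has no cycles. A cochain in the old colours is evaluated on such graphs by forgetting black. This is the map in Theorem \ref{thm:main}(1). It preserves $*$ and $m$, so it is a map of dg Lie algebras, as is the inclusion in part (3).

\subsection{Dipoles}

The black directions identify $\K^E$ with the cellular $1$-chains of $G$. Let $\vec e$ be the black head of $e$ minus its black tail, and let $Y(G)$ be the span of these $0$-chains. The sequence $0\to H_1(G)\to\K^E\to Y(G)\to0$ gives an isomorphism $\ori_1(G)\cong\det Y(G)$ compatible with products.

A \emph{dipole} is a graph with two vertices $u,v$ in which every edge goes from $u$ to $v$ in black. Let $\tau$ be the cochain of parameter $1$ and degree $1$ with value $v-u\in Y(G)$ on dipoles and value zero otherwise. On single edges it agrees with $m$. The following fact is known, cf.\ \cite{CMW}.

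\begin{lemma}\label{lem:tau}
$\tau*\tau=0$.
\end{lemma}
\begin{proof}
Suppose that some $U$ contributes to $(\tau*\tau)(G)$. Then the vectors $\vec e$ are non-zero and span, over $\R$, a pointed two-dimensional cone. The contributing sets $U$ are exactly the sets of edges on one of its two extreme rays. If $\alpha$ and $\beta$ are the vectors $\vec e$ on these rays, the sum is $\alpha\wedge\beta+\beta\wedge\alpha=0$.
\end{proof}

\section{Simplification of graph complexes}\label{s:simpl}

In this section we work with the chain complexes. Skeletons, strings and the contraction of a spanning tree are all adapted from \cite{Z2}.

\subsection{Skeletons}\label{ss:sk}

A \emph{string} is a path whose black directions alternate. Its \emph{length} is its number of edges. Let $\Gamma$ be any connected graph without black directions. We define $F_{\mD}(\Gamma)$ to be spanned by the graphs obtained by replacing each edge of $\Gamma$ with a string, with orientations in $\ori_1^*$. We grade it homologically by the number of interior vertices of strings. The differential contracts edges in strings of length at least two, and discards results that do not alternate. Let $F_{\mS}(\Gamma)$ be the quotient by graphs with no black source, and $F_{\mO}(\Gamma)$ the quotient by graphs with a black cycle. We also allow $\Gamma$ to be a point, in which case all three complexes are $\K$.

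Let $\mX\in\{\mD,\mS,\mO\}$, and let $G$ be a graph in $\mX\mM\mG_n$. Its \emph{skeleton} $\Gamma$ is obtained by forgetting black and erasing the vertices that are then passing. It is reduced and admissible, and $G$ is obtained from it by replacing edges with strings. Moreover, $G$ is biconnected if and only if $\Gamma$ is.

Filter $\mX\mM\mG_n$ by the number of edges of the skeleton. The associated graded complex is
\begin{equation}\label{eq:gr}
\bigoplus_\Gamma\bigl(F_{\mX}(\Gamma)\otimes\lambda(\Gamma)^{\otimes(1-n)}\bigr)_{\operatorname{Aut}\Gamma},
\end{equation}
up to degree shifts, where $\Gamma$ runs over isomorphism classes of reduced admissible graphs. Filtering $\mM\mG_n$ by the number of edges gives a similar sum, with a one-dimensional complex in place of $F_{\mX}(\Gamma)$. In the biconnected case we keep only the biconnected $\Gamma$.

These filtrations are finite in each loop order and degree, and taking coinvariants of a finite group is exact. So a filtered map is a quasi-isomorphism if it induces one for each $\Gamma$ before taking coinvariants. Such a check covers the biconnected case as well.

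\subsection{The complex of strings}

Let $\Sigma$ be the complex $F_{\mD}$ of a single edge, so that $F_{\mD}(\Gamma)\cong\Sigma^{\otimes E(\Gamma)}$. Let $Q=\langle\Ed,\dE,\Ed\dE\rangle$ be its subcomplex of strings with no interior source.

\begin{lemma}\label{lem:Sigma}
The homology of $\Sigma$ is one-dimensional, generated by either of $\Ed$ and $\dE$. The quotients of $\Sigma$ by $\langle\Ed\rangle$, $\langle\dE\rangle$ and $Q$ are acyclic. The homology of $\Sigma^{\geq2}:=\Sigma/\langle\Ed,\dE\rangle$ is one-dimensional, generated by either string of length two.
\end{lemma}
\begin{proof}
There are two strings of each length. Only the first and the last edge of a string can be contracted. So the boundary of a string of length $t\geq2$ is a signed sum of both strings of length $t-1$. Since $\partial^2=0$, each of these differentials has rank exactly one. All claims follow.
\end{proof}

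By the K\"unneth formula, forgetting black is a quasi-isomorphism $F_{\mD}(\Gamma)\to\K$. This proves Theorem \ref{thm:main}(1).

\subsection{Contracting a skeleton edge}

If $e\in E(\Gamma)$ is not a tadpole, define $c_e:F_{\mX}(\Gamma)\to F_{\mX}(\Gamma/e)$ by contracting the string on $e$ if it has length one, and by zero otherwise. This map anticommutes with $\partial$.

If $e$ is a tadpole, then $F_{\mO}(\Gamma)\cong\Sigma^{\geq2}\otimes F_{\mO}(\Gamma/e)$. In this case we define $c_e:F_{\mO}(\Gamma)\to F_{\mO}(\Gamma/e)$ by evaluating $\tau$ on the closed string on $e$.

\begin{prop}\label{prop:ce}
The map $c_e$ is a quasi-isomorphism for $\mX=\mO$ and every $e$, and for $\mX=\mS$ if $e$ is not a tadpole. In particular $H(F_{\mO}(\Gamma))$ is one-dimensional and lies in degree $b(\Gamma)$.
\end{prop}
\begin{proof}
Let $e$ be a tadpole. Then $\tau$ is non-zero exactly on the closed strings of length two. It vanishes on boundaries, by Lemma \ref{lem:tau} applied to triangles. The claim follows from Lemma \ref{lem:Sigma}.

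Now let $e$ have ends $u\neq v$. Filter by the total length of the other strings. We may then fix the graph $G_0$ formed by those strings and all vertices of $\Gamma$.

Take $\mX=\mO$. We may assume that $G_0$ has no black cycle. If it has no directed path between $u$ and $v$, then $c_e$ is the quasi-isomorphism $\Sigma\to\K$. Otherwise exactly one of $\Ed,\dE$ is forbidden, so the domain is acyclic, and the target is zero.

Take $\mX=\mS$. If $G_0$ has a source other than $u$ and $v$, or if both $u$ and $v$ are sources of $G_0$, then $c_e$ is again $\Sigma\to\K$. In the remaining cases the target is zero. The domain is $\Sigma/\langle\Ed\rangle$ or $\Sigma/\langle\dE\rangle$ if exactly one of $u,v$ is a source, and $\Sigma/Q$ if neither is. These complexes are acyclic.

The last claim follows by contracting all edges.
\end{proof}

\begin{cor}
The projection $F_{\mS}(\Gamma)\to F_{\mO}(\Gamma)$ is a quasi-isomorphism. Hence Theorem \ref{thm:main}(3) holds.
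\end{cor}
\begin{proof}
After contracting a spanning tree, we may assume that $\Gamma$ has one vertex and $b$ tadpoles. The graphs without a source are then the basis elements of $Q^{\otimes b}$ other than $(\Ed\dE)^{\otimes b}$. The inclusion $Q^{\otimes b}\subset\Sigma^{\otimes b}$ is a quasi-isomorphism, so $H(F_{\mS}(\Gamma))$ has the basis $(\Ed\dE)^{\otimes b}$. So does the homology of $F_{\mO}(\Gamma)=(\Sigma^{\geq2})^{\otimes b}$.
\end{proof}

\section{The construction of the \texorpdfstring{$L_\infty$}{L-infinity}-quasi-isomorphism}\label{s:qi}

\subsection{Permutahedra}

For a non-empty finite set $E$, the permutahedron $P_E\subset\R^E$ is the convex hull of the bijections $E\to\{1,\dots,|E|\}$. Its faces are indexed by ordered partitions $A=(A_1|\dots|A_r)$ of $E$. The face $A$ is a translate of $P_{A_1}\times\dots\times P_{A_r}$. Its tangent space $\Theta_A$ consists of the vectors with sum zero on every block. Its normal cone $N_A$ consists of the vectors that are constant on blocks, with values $\alpha_1\geq\dots\geq\alpha_r$.

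Let $\Omega(E)$ be the cellular chain complex of $P_E$, graded by minus the dimension. Face inclusions give associative products $\Omega(U)\otimes\Omega(E\setminus U)\to\Omega(E)$, and the top cells generate $\Omega$ freely. We write $p_E$ for the top cell with some orientation, and $p_A=p_{A_1}\cdots p_{A_r}$. A transposition of $E$ sends $p_E$ to $-p_E$.

There are unique elements $\iota_E\in\K p_E\otimes\det\K^E$, of total degree $1$, with $\iota_{\{e\}}=p_{\{e\}}\otimes e$ and
\begin{equation}\label{eq:iota}
d\iota_E+\sum_{\emptyset\neq U\subsetneq E}\iota_U\,\iota_{E\setminus U}=0.
\end{equation}
Indeed, by induction the sum is a reduced cycle of top dimension in the sphere $\partial P_E$, with all coefficients $\pm1$.

For two ordered partitions $A,B$ of $E$, let $I(A,B)$ be the following bipartite graph. Its vertices are the blocks of $A$ and the blocks of $B$, and each $e\in E$ joins the two blocks that contain it. Then $\Theta_A\cap\Theta_B$ is the cycle space of $I(A,B)$. So $\Theta_A$ and $\Theta_B$ are complementary in $\Theta_{(E)}$ exactly when $I(A,B)$ is a tree.

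\begin{defi}[Weights]
For a total order $\prec$ on $E$, let $\xi^\prec\in\R^E$ take the value $2^{-i}$ on the $i$-th element. If $I(A,B)$ is a tree, put
\[
w(A,B)=\pm\frac{\#\{\prec\;:\;\xi^\prec\in N_A-N_B\}}{|E|!}.
\]
The sign is $+$ if the orientations $p_A$ and $p_B$, in this order, give the orientation $p_E$, and $-$ otherwise. If $I(A,B)$ is not a tree, put $w(A,B)=0$.
\end{defi}

Concretely, one solves the equations $\xi^\prec_e=\alpha_i-\beta_{i'}$, for $e\in A_i\cap B_{i'}$, along the tree. The order $\prec$ is counted if both sequences $\alpha$ and $\beta$ decrease.

The next lemma is a symmetrized form of the diagonal of Saneblidze--Umble \cite{SU} and Laplante-Anfossi \cite{LA}, see also \cite{DLPS}. We recall the geometric proof, which is the method of \cite{MTTV,LA}. Let $\varepsilon:\Omega(E)\to\K$ be the augmentation.

\begin{lemma}\label{lem:diag}
There are chain maps $\Delta:\Omega(E)\to\Omega(E)\otimes\Omega(E)$, compatible with products and with bijections of $E$, such that $(\id\otimes\varepsilon)\Delta=\id$ and
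\[
\Delta p_E=\sum_{A,B}w(A,B)\,p_A\otimes p_B .
\]
\end{lemma}
\begin{proof}
Fix $\prec$. For $z\in P_E$, maximize $\langle\xi^\prec,y\rangle$ over the pairs $(y,y')\in P_E\times P_E$ with $y+y'=2z$. An edge of this polytope has direction $(\nu,-\nu)$, where $\nu$ spans the cycle space of some $I(A,B)$. So we may take $\nu$ with entries $0,\pm1$, and then $\langle\xi^\prec,\nu\rangle$ has the sign of the first non-zero entry of $\nu$. Hence the maximum is attained at a unique pair $s(z)$. The same pair is obtained from any positive vector in which each entry exceeds the sum of the later ones.

If $y$ and $y'$ are interior points of the faces $A$ and $B$, then $(y,y')$ is optimal exactly when $\xi^\prec\in N_A-N_B$. So the image of $s$ is a subcomplex of $P_E\times P_E$, and the midpoint map carries it homeomorphically onto a subdivision of $P_E$. If $z$ lies in a face, then so do $y$ and $y'$. Therefore each face is subdivided, and sending a face to its subdivision is a chain map $\Delta^\prec$. On a face the optimization splits over the factors, so $\Delta^\prec$ is the product of the diagonals for the restricted orders.

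Let $\Delta$ be the average of $\Delta^\prec$ over all orders. It is given by the stated formula and commutes with bijections. It is multiplicative because the restrictions of a uniformly random order to disjoint subsets are uniform and independent. Finally, $(\id\otimes\varepsilon)\Delta$ is a chain map that fixes vertices and sends each face to a multiple of itself, so it is the identity.
\end{proof}

\subsection{The map}

Let $(R,d)$ be a commutative dg algebra. Let $c$ be an $R$-valued cochain of total degree $1$, so that $c(G)\in R\otimes\ori_n(G)$. Since $\Omega$ is free, there are unique maps of degree zero
\[
c_G:\Omega(E(G))\to R\otimes\lambda(G)^{\otimes n}
\]
such that $c(G)=(c_G\otimes\id)(\iota_E)$ and $c_G(yy')=c_{G|U}(y)\,c_{G/U}(y')$ for $y\in\Omega(U)$ and $y'\in\Omega(E\setminus U)$. Conversely, every multiplicative family of such maps that is compatible with isomorphisms comes from a cochain. By \eqref{eq:iota}, all $c_G$ are chain maps if and only if
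\begin{equation}\label{eq:MC}
dc+c*c=0.
\end{equation}

For two such cochains $a$ and $c$, of parameters $n'$ and $n$, define a cochain $a\circledast c$ of parameter $n'+n$ by
\[
(a\circledast c)_G=(a_G\otimes c_G)\circ\Delta.
\]
This family is multiplicative by Lemma \ref{lem:diag}. If $a$ and $c$ satisfy \eqref{eq:MC}, it consists of chain maps, so $a\circledast c$ satisfies \eqref{eq:MC} too. Diagonals are used in the same way for tensor products of homotopy operads in \cite{LA}, and for cup products of ribbon graphs in \cite{AT}.

\begin{defi}
For an $R$-valued element $x$ of $\mM\GC_n$ of total degree $1$, put $\Psi(x)=\tau\circledast(m+x)-m$. That is,
\begin{equation}\label{eq:Psi}
(m+\Psi(x))_G(p_E)=\sum_{A,B}w(A,B)\;\tau_G(p_A)\;(m+x)_G(p_B).
\end{equation}
\end{defi}

Thus we multiply the values of $\tau$ on the minors of $A$ and the values of $m+x$ on the minors of $B$. To see that the result lies in the right complex we need a symmetry.

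\begin{lemma}\label{lem:swap}
Let $v$ be a bivalent vertex of $G$ with edges $e\neq f$, and let $s$ be the transposition of $e$ and $f$. If $v$ is passing in black, then $\tau_G\circ s=\tau_G$. If $v$ is passing in the old colours, then $(m+x)_G\circ s=(m+x)_G$.
\end{lemma}
\begin{proof}
Let $c$ be $\tau$ or $m+x$, and keep only the colours on which it depends. Then $c$ vanishes on graphs that have at least two edges and a univalent or passing vertex. We compare $c_G(p_B)$ with $c_G(sp_B)$.

If $e$ and $f$ lie in one block, then $v$ is passing in its minor and both values are zero. Otherwise, say the block of $e$ comes first. Then $v$ is univalent in its minor, so both values vanish unless that block is $\{e\}$. In that case $s$ induces isomorphisms between the minors of $B$ and those of $sB$. A cycle of $G$ contains $e$ if and only if it contains $f$. So $B$ and $sB$ define the same filtration of $H_1(G)$, and these isomorphisms induce the identity on its graded pieces. Hence the two values agree.
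\end{proof}

\begin{prop}\label{prop:Linf}
Formula \eqref{eq:Psi} defines an $L_\infty$-morphism $\mM\GC_n\rightsquigarrow\mO\mM\GC_{n+1}$. It preserves the loop order and restricts to the biconnected subalgebras.
\end{prop}
\begin{proof}
We first find the support of $\Psi(x)$. Consider a non-zero term $(A,B)$ for a graph $G$. The minors of $A$ are dipoles. The minors of $B$ are single edges or reduced admissible graphs. Since $I(A,B)$ is connected, we have:
\begin{itemize}
\item[($*$)] no non-empty proper subset of $E$ is both a union of blocks of $A$ and a union of blocks of $B$.
\end{itemize}
Each block lies in one component of $G$, so $G$ is connected by ($*$). Lemma \ref{lem:minors}, applied to $B$ in the old colours and to $A$ in black, shows that $G$ is admissible and has no black cycle. In particular it has no tadpole. If $x$ is supported on biconnected graphs, the same lemma and ($*$) show that $G$ has no splitting.

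Suppose an edge $e$ has a univalent end. This end stays univalent in both minors containing $e$, so both blocks are $\{e\}$. By ($*$), $G$ is a single edge. Then \eqref{eq:Psi} gives $\Psi(x)(G)=0$. If $G$ has no univalent vertex, it has a cycle. Loop orders of minors add up to $b(G)$, so some minor of $B$ is reduced and $b(G)\geq2$.

Finally, suppose $G$ has a vertex that is passing in all colours. By Lemma \ref{lem:swap}, $(\tau\circledast(m+x))_G$ is invariant under a transposition of $E$, so it vanishes on $p_E$. Thus $\Psi(x)$ lies in $\mO\mM\GC_{n+1}$.

Now let $R$ be the Chevalley--Eilenberg algebra of $\mM\GC_n$, which is freely generated by the shifted space $\mM\mG_n$. Let $x$ be the universal Maurer--Cartan element. Then $m+x$ satisfies \eqref{eq:MC}, and so does $\tau$ by Lemma \ref{lem:tau}. Hence $\Psi(x)$ is a Maurer--Cartan element of $\mO\mM\GC_{n+1}$ with coefficients in $R$. It has no constant term, since each of its terms contains a reduced minor. Such an element is the same as an $L_\infty$-morphism; the $r$-th component $\Psi_r$ is the polarization of the part of degree $r$ in $x$. Additivity of loop orders over minors shows that $\Psi$ preserves the loop order.
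\end{proof}

\subsection{The linear part}

Let $C(E)$ be the chain complex of the simplex with vertex set $E$, and write $p_T$ also for its oriented face $T\subset E$. Define
\[
\rho:\Omega(E)\to C(E),\qquad \rho(y\,p_T)=\varepsilon(y)\,p_T,\qquad\rho(p_E)=p_E.
\]
So $\rho$ kills a face unless all its blocks but the last are singletons. By \eqref{eq:iota}, $\rho(dp_T)$ is the alternating sum of the facets of $T$. We take this as the sign convention for $C(E)$, and then $\rho$ is a chain map. For a connected graph $G$ with black directions and an orientation in $\ori_1(G)^*$, put
\[
\sigma(G)=(\tau_G\otimes\rho)\Delta p_E\in C(E).
\]
Here the orientation is used to trivialize the remaining line. We have $\sigma(G)=0$ if $G$ has a black cycle.

Given an order $\prec$ on $E$, run Kruskal's algorithm: contract the first remaining edge together with all edges parallel to it, and repeat. Call $\prec$ \emph{good} if each contracted bundle is a dipole. The first edges of the bundles then form a spanning tree $T_\prec$.

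\begin{prop}\label{prop:linear}
We have $\sigma(G)=\frac1{|E|!}\sum_{\prec\text{ good}}\pm p_{T_\prec}$. The map $\Phi:\mO\mM\mG_{n+1}\to\mM\mG_n$ dual to $\Psi_1$ is obtained from $\sigma$ by replacing $p_T$ with $G/(E\setminus T)$:
\begin{equation}\label{eq:Phi}
\Phi(G)=\frac1{|E|!}\sum_{\prec\text{ good}}\pm\,G/(E\setminus T_\prec).
\end{equation}
A term is omitted unless $E\setminus T_\prec$ is a forest and the quotient is reduced and admissible. The signs are those of the weights $w(A,B)$, with $H_1$ of the quotient identified with $H_1(G)$.
\end{prop}
\begin{proof}
A term of $\sigma(G)$ has $B=(f_1|\dots|f_s|T)$, and the minors of $A=(A_1|\dots|A_r)$ are dipoles. The graph $I(A,B)$ is a tree exactly when $T$ meets each $A_i$ in one edge $t_i$. Normalize the solution of $\xi^\prec=\alpha-\beta$ by $\beta=0$ on $T$. Then $\alpha_i=\xi^\prec_{t_i}$, and $\beta$ takes the value $\xi^\prec_{t_i}-\xi^\prec_f$ on a singleton $f\in A_i$.

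So $\prec$ can be counted only if $t_1\prec\dots\prec t_r$ and each $t_i$ is first in $A_i$. This says that $A$ is the partition produced by Kruskal's algorithm. In that case the values of $\beta$ on the singletons are positive and distinct, so exactly one ordering of the singletons occurs. This proves the formula for $\sigma$.

In a term of \eqref{eq:Psi} that is linear in $x$, one block $T$ of $B$ has a reduced minor and all other minors are single edges. Contract the blocks before $T$. If $G$ is reduced, the result has no univalent vertex, and it contains the minor of $T$ as a connected subgraph of the same loop order. So it equals this minor, and $T$ is the last block. The earlier minors are single edges exactly when $E\setminus T$ is a forest. This gives \eqref{eq:Phi}.
\end{proof}

\subsection{The proof}

Let $\Gamma$ be any connected graph, and let $G$ be obtained by subdividing its edges. Let $\pi:E(G)\to E(\Gamma)$ be the natural map. It induces a chain map $\pi_*:C(E(G))\to C(E(\Gamma))$. If $G\in F_{\mO}(\Gamma)$ has degree $b(\Gamma)$, its spanning trees have $|E(\Gamma)|$ edges. We can therefore define a number $\varphi_\Gamma(G)$ by
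\[
\pi_*\sigma(G)=\varphi_\Gamma(G)\,p_{E(\Gamma)}.
\]

\begin{lemma}\label{lem:phi}
Let $e_1,\dots,e_N$ be the edges of $\Gamma$ in any order. For every cycle $z\in F_{\mO}(\Gamma)$ of degree $b(\Gamma)$ we have
\[
\varphi_\Gamma(z)=\pm\,c_{e_N}\cdots c_{e_1}(z).
\]
In particular, $\varphi_\Gamma$ is non-zero on $H(F_{\mO}(\Gamma))$.
\end{lemma}
\begin{proof}
If $N=1$, then $\varphi_\Gamma(G)=(\tau_G\otimes\varepsilon)\Delta p_E=\tau_G(p_E)$, which is $c_{e_1}(G)$.

Let $N\geq2$ and $e=e_1$. Apply the chain map $(\tau_G\otimes\rho)\Delta$ to \eqref{eq:iota}. Since $\Delta$ is multiplicative and $(\id\otimes\varepsilon)\Delta=\id$, we obtain
\begin{equation}\label{eq:dsigma}
d\sigma(G)=\pm\sum_{\substack{U\subsetneq E(G)\\ G|U\text{ a dipole}}}\sigma(G/U).
\end{equation}
Here the orientation of $G/U$ is obtained by pairing that of $G$ with $\tau(G|U)$, and the overall sign depends only on the degree.

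Apply $\pi_*$ and take the coefficient of the facet $E(\Gamma)\setminus e$. The left side gives $\pm\varphi_\Gamma(G)$. Interior vertices of strings are bivalent, so there are two kinds of terms on the right.
\begin{enumerate}
\item The set $U$ is one edge in a string of length at least two. If $G/U$ has an interior vertex that is passing in black, then $\pi_*\sigma(G/U)=0$. Indeed, the transposition of its two edges fixes $\tau_{G/U}$ by Lemma \ref{lem:swap}, fixes $\pi_*\rho$, and reverses the top cell. The remaining terms add up to $\pi_*\sigma(\partial G)$, where $\partial$ is the differential of $F_{\mO}(\Gamma)$.
\item The set $U$ is a union of whole strings. Then $\pi_*\sigma(G/U)$ avoids the corresponding edges of $\Gamma$. So it contributes only if $U$ is the string on $e$, and the contribution is $\varphi_{\Gamma/e}(c_eG)$.
\end{enumerate}
For a cycle $z$ the terms of the first kind cancel, so $\varphi_\Gamma(z)=\pm\varphi_{\Gamma/e}(c_ez)$. The formula follows by induction, and the last claim follows from Proposition \ref{prop:ce}.
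\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (3) were proved in Section \ref{s:simpl}. By Proposition \ref{prop:Linf}, it remains to show that $\Phi$ is a quasi-isomorphism.

Let $G$ have skeleton $\Gamma$, and consider a term of \eqref{eq:Phi}. If $T_\prec$ contains two edges of one string, then $G/(E\setminus T_\prec)$ has a passing vertex and the term is omitted. So $\pi$ is injective on $T_\prec$, and $\Phi$ respects the filtrations of Subsection \ref{ss:sk}. The terms with exactly $|E(\Gamma)|$ edges are those for which $T_\prec$ has one edge in each string. They add up to $\varphi_\Gamma(G)\,\Gamma$.

Thus, on the summand of \eqref{eq:gr} indexed by $\Gamma$, the associated graded map is induced by $\varphi_\Gamma$. It is a quasi-isomorphism by Proposition \ref{prop:ce} and Lemma \ref{lem:phi}.
\end{proof}

\begin{rem}\label{rem:h}
Let $h:\mM\mG_n\to\mO\mM\mG_{n+1}$ be the map of \cite{Z2}. It is shown in \cite[Section 4]{Z2} that $h(\Gamma)$ is a cycle in $F_{\mO}(\Gamma)$ of degree $b=b(\Gamma)$. It is also shown there that contracting a spanning tree sends it to $\pm(2b-2)$ times a one-vertex graph. Each tadpole of this graph carries $\frac12(\Ed\dE-\dE\Ed)$, which with the signs used there is homologous to $\Ed\dE$ in $\Sigma^{\geq2}$. By Lemma \ref{lem:phi} we get $\Phi h(\Gamma)=\pm(2b-2)\Gamma$, as graphs with fewer edges are excluded by degree. So after division by these factors, $h$ induces the inverse of the Lie algebra isomorphism $H(\Psi_1)$.
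\end{rem}

\begin{ex}\label{ex:theta}
Take no old colours and $n=1$. Averaging over black directions respects the product $*$, so the average $\mu$ of $\tau$ satisfies $\mu*\mu=0$. It has the value $2^{1-r}$ on the graph with two vertices and $r$ parallel edges, $r$ odd, and is zero elsewhere. This is the Moyal element of \cite{KWZ}. Hence
\[
\Psi(\mu-m)=\tau\circledast\mu-m
\]
is a Maurer--Cartan element of $\mO\GC_2$ with explicit rational coefficients.

Its two-loop part is $\frac14\Psi_1(\theta)$, where $\theta$ is the cochain with value $1$ on the triple edge. By \eqref{eq:Phi}, $\Psi_1(\theta)$ is supported on the three graphs that consist of an edge $e$ and two strings of length two parallel to it. Each string forms a triangle with $e$, and one of its edges goes from the source to the sink of that triangle. An order contributes exactly when $e$ precedes both of these edges, which holds for one third of all orders. By Theorem \ref{thm:main}, $\Psi_1(\theta)$ spans the two-loop cohomology of $\mO\GC_2$. Up to a scalar, it therefore represents Shoikhet's class \cite{Sh,W2}.
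\end{ex}

\section{Strict quasi-isomorphisms}\label{s:strict}

In this section we write cochains as combinations of graphs with orientations. We take direct sums over loop orders; maps that preserve the loop order extend to the completions. Let $a\circ a'$ be the sum of all insertions of $a'$ into a vertex of $a$. Up to an overall sign, the bracket is the graded commutator of $\circ$.

We use two standard facts about graded Lie algebras with a positive weight grading. First, such a Lie algebra is free if and only if its Chevalley--Eilenberg homology $H_2$ vanishes. Second, a homogeneous subalgebra of a free one is free. The second fact follows from the first and the Poincar\'e--Birkhoff--Witt theorem, since a free resolution of $\K$ of length one stays free on restriction to a subalgebra.

\subsection{Rooted graphs}

Consider connected graphs without tadpoles that have a distinguished vertex, the \emph{root}. We impose no conditions on valences or directions. The edges at the root are called \emph{hairs}. Inserting $a'$ into the root of $a$, and keeping the root of $a'$, is an associative product. Filter this algebra by the number of hairs. The associated graded product glues two graphs at their roots, so it is graded commutative. The commutator therefore induces a Lie bracket
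\[
\{a,a'\}=a\triangleright a'-(-1)^{|a||a'|}a'\triangleright a.
\]
Here $a\triangleright a'$ is obtained by gluing the roots and then moving the root end of one hair of $a$ to a non-root vertex of $a'$, in all possible ways. This is the bracket of hairy graphs, cf.\ \cite{TW}.

Let $\fh$ be the subalgebra spanned by the graphs that stay connected and non-empty when the root is deleted. We give it the weight grading by the number of non-root vertices.

\begin{lemma}\label{lem:hairy}
The graded Lie algebra $\fh$ is free.
\end{lemma}
\begin{proof}
We show that $H_q(\fh)=0$ for $q\geq2$. Regard a product of $q$ graphs in the Chevalley--Eilenberg complex as one rooted graph, which has $q$ components after deleting the root. The differential moves the root end of a hair to a vertex of another component. Since taking coinvariants is exact, we may label the non-root vertices by $1,\dots,N$.

Let $v$ be the smallest vertex that carries a hair. The differential creates no hairs, so it cannot decrease $v$. Filter by $v$ and pass to the associated graded complex, in which $v$ is fixed. Then filter by $q$ plus the valence of $v$, where hairs count towards the valence. This number does not increase. It is preserved exactly by the terms that move a hair from another component to $v$. Both filtrations are finite for a fixed number of edges.

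The remaining differential preserves the hairs at $v$, of which there is at least one. It also preserves the vertex sets $W_1,\dots,W_s$ of the components left after deleting both the root and $v$. For fixed such data the complex is, up to a shift,
\[
K(W_1)\otimes\dots\otimes K(W_s).
\]
Here $K(W)$ is spanned by the connected graphs on $W$ with at least one further edge to the root or to $v$, and with no hairs at vertices smaller than $v$. Write $K(W)=K_0\oplus K_+$, where $K_0$ is spanned by the graphs with no edge to $v$.

The differential vanishes on $K_+$, and it maps $K_0\to K_+$ by moving one hair to $v$. This map is injective. Indeed, moving the edge at $v$ back to the root afterwards multiplies each graph by its number of hairs, which is positive. So the homology of $K(W)$ is a quotient of $K_+$. By the K\"unneth formula, all homology is represented by graphs in which every $W_i$ is joined to $v$. These graphs have $q=1$.
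\end{proof}

\subsection{Biconnected graphs}

\begin{prop}\label{prop:free}
The graded Lie algebra $L\subset\mM\GC_n^{\bi}$ of finite linear combinations of graphs is free, on generators that are homogeneous in degree and loop order.
\end{prop}
\begin{proof}
Let $a$ and $a'$ be graphs in $L$ with largest valences $p$ and $p'$. Both numbers are at least $2$. Consider the insertions of $a'$ into a vertex $v$ of $a$. Those in which all edges at $v$ go to the same vertex of $a'$ cancel in the bracket, by \eqref{eq:cancel}.

In each other term, the vertices coming from $a$ have valence at most $p<p+p'-1$. A vertex $v'$ coming from $a'$ has valence at most $p+p'-1$. Equality holds exactly when $v$ has valence $p$, the vertex $v'$ has valence $p'$ in $a'$, and all edges at $v$ except one go to $v'$.

It follows that the largest valence minus one defines a filtration of $L$ as a Lie algebra. For a graph $a$ with largest valence $p$, put
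\[
J(a)=\sum_{v\text{ of valence }p}(a\text{ with root }v).
\]
This lies in $\fh$ because $a$ is biconnected. The description of the case of equality says precisely that $J:\operatorname{gr}L\to\fh$ takes the commutator of $\circ$ to the bracket $\{-,-\}$. The map $J$ is injective, since forgetting the root afterwards multiplies each graph by a positive integer.

By Lemma \ref{lem:hairy}, $\operatorname{gr}L$ is a homogeneous subalgebra of a free Lie algebra, so $H_2(\operatorname{gr}L)=0$. The filtration is finite for a fixed number of edges. Hence $H_2(L)=0$, and $L$ is free on any homogeneous complement of $[L,L]$.
\end{proof}

\subsection{The proof}

The following lemma is the usual lifting argument for cofibrant objects.

\begin{lemma}\label{lem:strict}
Let $\fg$ and $\fg'$ be dg Lie algebras with positive weight gradings, and suppose that $\fg$ is free as a graded Lie algebra. For every weight-preserving $L_\infty$-morphism $\fg\rightsquigarrow\fg'$ there is a weight-preserving strict morphism $\fg\to\fg'$ that induces the same map on cohomology.
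\end{lemma}
\begin{proof}
The $L_\infty$-morphism is a strict morphism $f:\widetilde\fg\to\fg'$ from the bar--cobar resolution of $\fg$. The counit $q:\widetilde\fg\to\fg$ is a surjective quasi-isomorphism, and the induced map on cohomology is $H(f)H(q)^{-1}$, see \cite[Chapter 11]{LV}. So it suffices to find a strict section $s$ of $q$.

Let $W_b$ be the space of generators of $\fg$ of weight $b$, and let $Z_b\subset W_b$ be the kernel of the linear part of the differential. Adjoin generators by increasing weight. In weight $b$, adjoin first a basis of $Z_b$ and then a basis of a complement. The differential of each generator $y$ then involves only earlier generators. So $s(\delta y)$ is already defined, and it is a cocycle that lifts $\delta y$. Since $q$ is surjective with acyclic kernel, $y$ has a lift $s(y)$ with $\delta s(y)=s(\delta y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
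Freeness is Proposition \ref{prop:free}. The inclusion $\GC_n^{\bi}\subset\GC_n$ is a quasi-isomorphism for all $n$, by \cite{CGV} and \cite[Proposition 3.4 and Appendix F]{W1}. Corollary \ref{cor:main} transfers this to all $j,k,\ell$, which proves (1).

By Corollary \ref{cor:main}, both dg Lie algebras in (2) receive an $L_\infty$-quasi-isomorphism from $\GC_n^{\bi}$. An $L_\infty$-quasi-isomorphism has a quasi-inverse \cite[Section 10.4]{LV}, and its construction respects the loop order. So there is an $L_\infty$-quasi-isomorphism from the first of the two algebras to the second. Lemma \ref{lem:strict}, with the loop order as weight, makes it strict.
\end{proof}

\subsection{One-loop graphs}

Let $\GC_n^{\geq2}$ and $\mO\GC_{n+1}^{\geq2}$ be the larger dg Lie algebras in which all connected graphs with at least bivalent vertices are allowed. They are joined by a zigzag of quasi-isomorphisms that preserve the loop order \cite{MWW}. This zigzag cannot in general be replaced by one strict morphism.

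\begin{prop}\label{prop:no}
For even $n$ there is no strict quasi-isomorphism of dg Lie algebras $\GC_n^{\geq2}\to\mO\GC_{n+1}^{\geq2}$ that preserves the loop order.
\end{prop}
\begin{proof}
The graph $t$ with one vertex and one tadpole is a non-trivial cocycle of odd degree $1-n$. We have $[t,t]=0$, because the graph with one vertex and two tadpoles has an odd automorphism. The only oriented graph of this degree and of loop order one is the dipole $\beta$ with two edges. So $t$ would be sent to a non-zero multiple of $\beta$, which would force $[\beta,\beta]=2\beta*\beta=0$.

Let $G$ have two edges $u\to v$, one edge $u\to v'$ and one edge $v\to v'$. Exactly one subset $U$ contributes to $(\beta*\beta)(G)$, namely the double edge, and its contribution is non-zero. This is a contradiction.
\end{proof}

\end{document}
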